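# Transferable transition-metal interactions with optimal error bounds for aluminum-rich intermetallics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair potentials from the generalized pseudopotential theory overbind neighboring transition-metal (TM) atoms in aluminides. The established remedy, a repulsion fitted to one quasicrystal approximant, has no error estimate and limited transferability. We replace it by a correction with no fitted parameter: a sum of multi-ion potentials whose weights fall linearly to zero between cluster widths $L$ and $2L$. For TM ions in a common electron gas, with hybridization to all orders and self-consistent $d$-level shifts, we prove that the error per atom is $O(L^{-2})$ in every bulk structure. Unlike earlier convergence theorems, this needs neither a band gap nor a positive temperature. No finite-range potential, machine-learned or otherwise, has a better worst-case rate. For $d$ resonances of fixed positive width the convergence is exponential, with explicit constants, and on TM chains the exponent is optimal. The results are analytic and refer to the stated electronic models.

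## I. Introduction

Predicting the structure of a complex alloy requires the energies of far more atomic arrangements than density-functional theory (DFT) can supply. Interatomic potentials make such searches possible. The generalized pseudopotential theory (GPT) [1,2] derives them from the electronic problem as a series of two-, three- and higher-ion terms. In practice the series must be cut short, and for neighboring transition-metal (TM) atoms the pair term alone binds too strongly.

Al-Lehyani *et al.* [3] compensated for the omitted terms in Al-Co-Ni by adding a repulsion $a(r_0/r)^b$ to each TM-TM pair potential. They fitted $a$ and $b$ to DFT energies and forces at one bond length, $r_0=2.55$ Å, in the zigzag TM chains of a decagonal approximant. These potentials were used to predict quasicrystal structures [4], but strict transferability was claimed only among structures containing the same chains. Embedded-atom [5], oscillating pair [6] and machine-learned potentials [7] have since been fitted to much larger data sets. Their accuracy, too, is established by testing.

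Guarantees are available for tight-binding models. Site energies are exponentially local [8], and Thomas, Chen and Ortner constructed body-ordered approximations that converge exponentially [9]. These theorems require a positive electronic temperature or a gap at the Fermi level, and their rates vanish for a metal at zero temperature. Power-law nearsightedness is known for uniform and periodic metals [10], but it does not bound the error over all structures. For the ordinary multi-ion series, convergence is not assured at all [11], and calculations on hydrogen clusters show growing oscillations [12].

Here we show that this series, summed with suitable weights, converges for every structure of a gapless metal. Folding it into the TM-TM pair potentials gives a correction whose error falls as the inverse square of its range, and we prove that this rate cannot be improved. The polynomial construction of Ref. [9], applied to the same gapless case, achieves only the inverse first power. To our knowledge, both the upper and the lower bounds are new.

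Several ingredients are borrowed. The signed sum over boxes used below is the patching scheme of Wang, Zhao and Meza [13], and such schemes are known to be truncated many-body expansions [14]. The linear taper and its near-optimality follow de la Vallée Poussin's treatment of Fourier series [15]. Our estimates use the IMS localization formula, much as in semiclassical analysis [16], together with Coulson's integral [17] and an imaginary gauge transformation [18,19].

Section II defines the multi-ion potentials and two electronic models. Section III constructs the correction and derives three estimates. Section IV obtains the error bounds and proves their optimality, and Sec. V discusses their scope.

## II. Multi-Ion Potentials

Let $X$ be a finite set of $N$ TM ions at positions $\mathbf R_i$. Let $E(S)$ be the energy of inserting a subset $S$ into the host at fixed Fermi level, with $E(\emptyset)=0$. The multi-ion potentials $v(T)$ are defined by

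$$E(S)=\sum_{T\subseteq S}v(T),\qquad v(T)=\sum_{S\subseteq T}(-1)^{|T|-|S|}E(S). \tag{1}$$

For disjoint sets $A,M,B$, with juxtaposition denoting union, the combination

$$I(A,B|M)=E(AMB)+E(M)-E(AM)-E(MB) \tag{2}$$

is the sum of $v(T)$ over the clusters in $AMB$ that meet both $A$ and $B$.

Any model energy has an expansion like Eq. (1). We say that it has *range* $R$ if its terms vanish for clusters of diameter greater than $R$. A sum of site energies, each an arbitrary function of the atoms within $R/2$, has range $R$. This includes embedded-atom and bond-order potentials, and all machine-learned potentials with a finite receptive field.

Our first description is the *electron-gas model*, the type of problem that the GPT treats by expansion. We set $\hbar=m_e=1$ and measure energies from the Fermi level. The host fills a periodic cell of volume $V_h$, much larger than $X$ and all neighborhoods of $X$ used below. Each ion may carry five additional $d$ orbitals, regarded as located at $\mathbf R_i$, with projector $P_i$. The Hamiltonian is

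$$H_S=-\tfrac12\nabla^2+u_0(\mathbf r)+\sum_{i\in S}u_i(\mathbf r)+\sum_{\lambda\subseteq S}W_\lambda . \tag{3}$$

The host potential $u_0$ may be constant or may describe any arrangement of Al atoms. Alternatively, the Al ions may be included in $X$. The $W_\lambda$ are Hermitian operators of finite rank belonging to single ions or groups of ions. They represent nonlocal pseudopotentials, $d$ levels, $sp$-$d$ hybridization and $d$-$d$ hopping. The energy is $E(S)=G(S)-G(\emptyset)$, where

$$G(S)=\min_{0\le\gamma\le1}\Big[2\,{\rm Tr}\,H_S\gamma+\sum_{i\in S}C_i(Z_i)\Big],\qquad Z_i=2\,{\rm Tr}\,P_i\gamma . \tag{4}$$

The charging energies $C_i$ are convex and continuously differentiable, and they make the $d$ levels self-consistent. We assume three bounds:

(a) Each $u_i$ and $W_\lambda$ is supported within a distance $\rho$ of every ion to which it belongs.

(b) The trace norms obey $\sum_{\lambda\subseteq S}\|W_\lambda\|_1\le \bar W|S|$.

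(c) For all $S$ and all occupations, $\|H_S+\frac12\nabla^2+\sum_{i\in S}C_i'(Z_i)P_i\|\le\beta$.

For bounded interactions of finite range and a minimum interatomic distance, the constants $\rho,\bar W,\beta$ do not depend on the structure.

Our second description is the *resonant-level model*, which has the log-determinant form underlying the model GPT [1]. Here the host gives the $d$ levels of ion $j$ a width $\Gamma_j\ge\Gamma\ge0$. Let $K_S(y)$ have diagonal blocks $\epsilon_j-{\rm i}(\Gamma_j+y)$ and off-diagonal blocks $\Delta_{jk}=\Delta_{kj}^\dagger$. The Hermitian $5\times5$ matrices $\epsilon_j$ are arbitrary, so any chemical order and band filling are allowed. The hopping vanishes beyond a distance $r_c$. Apart from one-ion terms,

$$E(S)=-\frac2\pi\int_0^\infty dy\,\ln\left|\frac{\det K_S}{\prod_{j\in S}\det K_{\{j\}}}\right| . \tag{5}$$

For zero widths this is the tight-binding band energy, since $\int_0^\infty\ln(1+\epsilon^2/y^2)\,dy=\pi|\epsilon|$.

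## III. Folding of the Multi-Ion Terms

Fix a length $L$ and write $x_+=\max(x,0)$. Let $s_1,s_2,s_3$ be the widths of a cluster $T$ along three orthogonal axes. We assign it the weight

$$w(T)=\langle\tau(s_1)\tau(s_2)\tau(s_3)\rangle,\qquad \tau(s)=\min\{1,(2-s/L)_+\}, \tag{6}$$

averaged over orientations of the axes. The effective pair potentials are

$$V_{ij}=w(ij)\,v(ij)+U_{ij},\qquad U_{ij}=\sum_{T\ni i,j;\ |T|\ge3}p_{ij}(T)\,w(T)\,v(T). \tag{7}$$

The shares $p_{ij}(T)$ need only sum to one over the pairs in $T$. In a chain segment, for example, they may be divided equally among the near-neighbor bonds. The environment-dependent term $U_{ij}$ replaces $a(r_0/r)^b$. The resulting energy,

$$E_L(X)=\sum_iv(i)+\sum_{i<j}V_{ij}=\sum_{T\subseteq X}w(T)\,v(T), \tag{8}$$

has range $2\sqrt3L$ and is exact for any isolated cluster of diameter at most $L$.

The clusters need not be enumerated. Lay down a cubic grid of spacing $L$. Along each axis give the intervals $[jL,(j+2)L)$ the sign $+1$ and the intervals $[jL,(j+1)L)$ the sign $-1$. A box $Q$ is a product of three such intervals, and $\sigma_Q$ is the product of their signs.

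Along one axis, the signed number of intervals containing $T$ is one if $T$ lies within two adjacent cells, and zero otherwise. Its average over grid offsets is $[(2L-s)_+-(L-s)_+]/L=\tau(s)$. Averaging over offsets and orientations therefore gives

$$E_L(X)=\Big\langle\sum_Q\sigma_Q\,E(X\cap Q)\Big\rangle . \tag{9}$$

Our first estimate holds for any energy function. Fix a grid, and let $F$ be a model energy, with $F(\emptyset)=0$, whose terms vanish for clusters wider than $L$ along any grid axis. The box sum reproduces $F$ exactly. With $\delta=E-F$, it follows that

$$\Big|E(X)-\sum_Q\sigma_QE(X\cap Q)\Big|\le|\delta(X)|+\sum_Q|\delta(X\cap Q)| . \tag{10}$$

Next we construct such an $F$ for the electron-gas model. Take $L>2\rho$, and put $\ell=L/2-\rho$ and $\kappa=\pi/2\ell$. Let $c(x)=\cos(\pi x/2)$ for $|x|\le1$ and $c(x)=0$ otherwise. Along the grid axes define the windows

$$\chi_{\mathbf p}(\mathbf r)=\prod_{k=1}^3c(r_k/\ell-p_k),\qquad \mathbf p\in\mathbb Z^3 .$$

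They satisfy

$$\sum_{\mathbf p}\chi_{\mathbf p}^2=1,\qquad \sum_{\mathbf p}\partial_k\chi_{\mathbf p}\,\partial_l\chi_{\mathbf p}=\kappa^2\delta_{kl}\quad\text{almost everywhere}. \tag{11}$$

A window $\chi$ multiplies the $d$ orbitals of ion $i$ by $\chi(\mathbf R_i)$. We give it the energy

$$\omega_\chi(S)=\inf_{0\le\gamma\le1}\Big[2\,{\rm Tr}\,H_S\chi\gamma\chi+\sum_{i\in S}\chi(\mathbf R_i)^2\,C_i(2\,{\rm Tr}\,P_i\gamma)\Big], \tag{12}$$

where $\gamma$ has finite rank and finite kinetic energy. By (a), $\omega_{\chi_{\mathbf p}}(S)$ depends only on the ions in the cube $\Lambda_{\mathbf p}$ of side $L$ centered at $\ell\mathbf p$. Hence

$$F(S)=\sum_{\mathbf p}\big[\omega_{\chi_{\mathbf p}}(S)-\omega_{\chi_{\mathbf p}}(\emptyset)\big] \tag{13}$$

may be used in Eq. (10).

To compare $F(S)$ with $E(S)$, keep the windows whose cubes $\Lambda_{\mathbf p}$ meet $S$. Merge all the others into one window $\chi_*$, the square root of the sum of their squares. It vanishes within $\rho$ of each ion of $S$, so $\omega_{\chi_*}(S)=\omega_{\chi_*}(\emptyset)$. It equals one outside $S^+$, the union of the cubes of side $2L$ centered on those ions. Replacing several components of a vector by their norm does not increase distances. By Eq. (11), this finite family of windows therefore obeys

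$$\sum_\chi\chi^2=1,\qquad \sum_\chi|\nabla\chi|^2\le3\kappa^2\,1_{S^+},\qquad \sum_\chi[\chi(\mathbf r)-\chi(\mathbf r')]^2\le\kappa^2|\mathbf r-\mathbf r'|^2 . \tag{14}$$

Given a trial matrix $\gamma_\chi$ for each window, $\sum_\chi\chi\gamma_\chi\chi$ lies between 0 and 1. Its occupations are averages of those of the $\gamma_\chi$ with weights $\chi(\mathbf R_i)^2$. Convexity of $C_i$ then gives $G(S)\le\sum_\chi\omega_\chi(S)$. Conversely, we may insert a minimizer $\gamma$ of Eq. (4) into every window. Thus

$$0\le\sum_\chi\omega_\chi(S)-G(S)\le2\,{\rm Tr}\,\gamma\Big(\sum_\chi\chi H_S\chi-H_S\Big). \tag{15}$$

Local potentials commute with the windows, and the IMS formula reads

$$\sum_\chi\chi H_S\chi-H_S=\frac12\sum_\chi|\nabla\chi|^2+\sum_{\lambda\subseteq S} Y_\lambda,\qquad Y_\lambda=-\frac12\sum_\chi[\chi,[\chi,W_\lambda]] . \tag{16}$$

In $Y_\lambda$ we may replace $\chi$ by $\tilde\chi=\chi-\chi(\mathbf R_i)$ for some $i\in\lambda$. By Eq. (14), $\sum\tilde\chi^2\le\kappa^2\rho^2$ on the support of $W_\lambda$. Expanding $W_\lambda$ in eigenvectors shows that $\sum\tilde\chi^2W_\lambda$, its adjoint, and $\sum\tilde\chi W_\lambda\tilde\chi$ each have trace norm at most $\kappa^2\rho^2\|W_\lambda\|_1$. Since $Y_\lambda$ is Hermitian and traceless,

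$$2\,|{\rm Tr}\,\gamma Y_\lambda|\le\|Y_\lambda\|_1\le2\kappa^2\rho^2\|W_\lambda\|_1 . \tag{17}$$

The gradient term requires a bound on the electron density. The minimizer $\gamma$ also minimizes the linearized functional. Its range thus lies in the span of the eigenvectors of $H_S+\sum_i C_i'(Z_i)P_i$ with nonpositive eigenvalues. By (c) these eigenvalues lie in $[-\beta,0]$, so a unit vector $\psi$ in that span has $\|\frac12\nabla^2\psi\|\le2\beta$. The diagonal of the projector onto the span is the largest value of $|\psi(\mathbf r)|^2$. Applying the Cauchy-Schwarz inequality to the Fourier series of $\psi$ gives

$$2\gamma(\mathbf r,\mathbf r)\le\bar n\equiv\frac4{V_h}\sum_{\mathbf k}\frac1{1+k^4/16\beta^2}, \tag{18}$$

which tends to $4\sqrt2\,\beta^{3/2}/\pi$ for a large host.

We now apply Eqs. (15)-(18) to $S$ and to $\emptyset$, using the same windows, and subtract. The energy of $\chi_*$ cancels, leaving our second estimate:

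$$|E(S)-F(S)|\le\kappa^2\Big[\tfrac32\,\bar n\,{\rm vol}(S^+)+2\rho^2\bar W|S|\Big]. \tag{19}$$

Lastly, we bound $I(A,B|M)$ in the resonant-level model. Suppose that the ions form layers, that hopping connects only the same or adjacent layers, and that each block between adjacent layers has norm at most $t$. Let $A$ lie in layers $j\le0$, $M$ in layers $1,\dots,m-1$, and $B$ in layers $j\ge m$, with $m\ge2$. Let $\nu$ be the number of orbitals in layer $m$.

Take two copies of $M$. Attach $A$ to the first copy and $B$ to the combination $e_\alpha=(\cos\alpha,\sin\alpha)^{\mathsf T}$:

$$D(\alpha)=\det\begin{pmatrix}K_{A}&\Delta_{AM}\otimes e_0^{\mathsf T}&0\\ \Delta_{MA}\otimes e_0&K_{M}\otimes1&\Delta_{MB}\otimes e_\alpha\\0&\Delta_{BM}\otimes e_\alpha^{\mathsf T}&K_{B}\end{pmatrix}. \tag{20}$$

Then $D(0)=\det K_{AMB}\det K_M$ and $D(\pi/2)=\det K_{AM}\det K_{MB}$, so

$$I(A,B|M)=-\frac2\pi\int_0^\infty dy\,\ln\left|\frac{D(0)}{D(\pi/2)}\right| . \tag{21}$$

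The angle occurs only in the $\nu$ rows and $\nu$ columns of layer $m$, so $D$ is a trigonometric polynomial of degree at most $2\nu$. Reversing the sign of the orbitals of $B$ gives $D(\alpha+\pi)=D(\alpha)$. Reversing that of the second copy gives $D(-\alpha)=D(\alpha)$. Hence $D$ is a polynomial in $\cos2\alpha$ of degree at most $\nu$.

To locate its complex zeros, rotate the two copies of layer $j$ of $M$ through the angle $j\alpha/m$. After this similarity transformation, each of the $m$ links from layer 0 to layer $m$ carries a rotation by $\alpha/m$. The result is a principal submatrix of the matrix for two complete copies of $AMB$ with the same rotations on those links.

A fixed unitary transformation diagonalizes the rotations. It leaves two decoupled copies, with forward hopping $\Delta e^{\pm{\rm i}\alpha/m}$ and backward hopping $\Delta^\dagger e^{\mp{\rm i}\alpha/m}$ on those links. For either copy $\mathcal K$,

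$$\frac{\mathcal K-\mathcal K^\dagger}{2{\rm i}}\le-(y+\Gamma)+2t\sinh\frac{|{\rm Im}\,\alpha|}{m}. \tag{22}$$

Define $\theta$ by $2t\sinh\theta=y+\Gamma$. For $|{\rm Im}\,\alpha|<m\theta$ the imaginary part is negative definite. This property passes to principal submatrices and implies invertibility. Every zero $\alpha_k$ of $D$ therefore has $|{\rm Im}\,\alpha_k|\ge m\theta$.

Factoring $D\propto\prod_k(\cos2\alpha-\cos2\alpha_k)$, with at most $\nu$ factors, gives

$$\left|\frac{D(0)}{D(\pi/2)}\right|=\prod_k|\tan\alpha_k|^2=\prod_k\frac{\sin^2{\rm Re}\,\alpha_k+\sinh^2{\rm Im}\,\alpha_k}{\cos^2{\rm Re}\,\alpha_k+\sinh^2{\rm Im}\,\alpha_k}.$$

Each factor lies between $\tanh^2m\theta$ and $\coth^2m\theta$. Equation (21) yields our third estimate:

$$|I(A,B|M)|\le\nu J_m,\qquad J_m\equiv\frac4\pi\int_0^\infty dy\,\ln\coth m\theta . \tag{23}$$

With $\sinh\theta_0=\Gamma/2t$, expansion of the logarithm gives

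$$J_m=\frac{16t}{\pi}\sum_{l=1,3,\dots}\frac{e^{-2lm\theta_0}}{l}\,\frac{2lm\cosh\theta_0+\sinh\theta_0}{4l^2m^2-1}.$$

At $\Gamma=0$ the sum is $J_m=4t\tan(\pi/4m)$. In general we keep the first term for a lower bound and use $2lm-1\ge l(2m-1)$ for an upper bound:

$$\frac{4}{\pi m}\le\frac{J_m\,e^{2m\theta_0}}{\sqrt{4t^2+\Gamma^2}}\le\frac{\pi}{2m-1}. \tag{24}$$

## IV. Results

Our main result follows by inserting Eq. (19) into Eq. (10). Each ion lies in $3^3=27$ boxes. Almost every point lies in $7^3=343$ of the boxes enlarged by $L$ on all sides. Let $\mathcal V$ be the volume within a distance $\sqrt3L$ of the ions, a region that contains $X^+$ for every grid. Then, *for every structure in the electron-gas model and every $L>2\rho$,*

$$|E(X)-E_L(X)|\le\frac{\pi^2}{(L-2\rho)^2}\left(516\,\bar n\,\mathcal V+56\,\rho^2\bar WN\right). \tag{25}$$

In a bulk sample $\mathcal V$ is proportional to the number of atoms, so the error per atom is $O(L^{-2})$. Nothing has been assumed about periodicity or the density of states at the Fermi level.

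Equation (10) also gives a statement that needs no electronic model. *If some potential of range $L$ has error at most $\varepsilon|S|$ on all subsets $S$ of $X$, then*

$$|E(X)-E_L(X)|\le28\,\varepsilon N . \tag{26}$$

Any uniform guarantee for another finite-range construction thus passes to Eq. (7), up to fixed factors in error and range.

In the resonant-level model we obtain explicit exponential bounds. Take $L=(m-1)r_c$ with integer $m\ge2$, and $t=\max_i\sum_j\|\Delta_{ij}\|$. *For every TM network, including those with rings and branches,*

$$|E(X)-E_L(X)|\le\frac{65\,NJ_m}{m-1}. \tag{27}$$

By Eq. (24) this is $O(m^{-2}e^{-2m\theta_0})$ per ion.

To prove it, fix the orientation. Let $\Pi_k$ be the box sum along axis $k$ alone, averaged over offsets, viewed as a linear map on energy functions. For a given offset, a cluster is dropped exactly when it extends beyond the slab that follows its leftmost slab. The dropped terms therefore form a sum of quantities $I(A,B|M)$, where $A$ is a slab, $M$ is the next slab, and $B$ is everything beyond.

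Divide each slab into $m-1$ layers of thickness $r_c$. An ion lies in the first layer of a slab for a fraction $1/(m-1)$ of the offsets, so Eq. (23) gives $|(1-\Pi_k)E(S)|\le5|S|J_m/(m-1)$. Each $\Pi_k$ multiplies a bound per ion by at most three. Equation (27) now follows from

$$1-\Pi_1\Pi_2\Pi_3=(1-\Pi_1)+\Pi_1(1-\Pi_2)+\Pi_1\Pi_2(1-\Pi_3).$$

The zigzag chains of the decagonal phases allow sharper statements. Consider an open chain with arbitrary species, bond lengths and angles, and with near-neighbor hopping of norm at most $t$. Each ion is a layer. Only unbroken segments have nonzero $v$, because $E$ is additive over disconnected parts. Taking $A$ and $B$ to be the end ions of a segment shows that *every $(m+1)$-ion potential obeys*

$$|v_{m+1}|\le5J_m\qquad(m\ge2). \tag{28}$$

Now give segments of $n$ ions the weight $w_n=\min\{1,(m+k-n)_+/k\}$ in Eq. (7), for any integer $k\ge1$. *The resulting energy $E_{m,k}$, which involves at most $m+k-1$ ions at a time, satisfies*

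$$|E-E_{m,k}|\le5NJ_m/k . \tag{29}$$

To see this, let $A_j$ consist of ions $j-k+1,\dots,j$, $M_j$ of the next $m-1$ ions, and $B_j$ of all later ions, omitting indices outside the chain. A segment of $n$ ions contributes to $I(A_j,B_j|M_j)$ for exactly $\min\{k,(n-m)_+\}=k(1-w_n)$ values of $j$. Thus $E-E_{m,k}=k^{-1}\sum_jI(A_j,B_j|M_j)$. Fewer than $N$ terms are nonzero, and Eq. (23) bounds each.

For the illustrative values $t=\Gamma=0.5$ eV and $k=1$, Eqs. (24) and (29) guarantee errors below 54, 5.0 and 0.54 meV per TM ion at $m=4$, 6 and 8.

For $\Gamma>0$ the forces in a chain converge as well. Displacing one ion changes two hopping blocks, at a rate of at most $t'$ in norm. Add $\zeta$ times this derivative to $K_S$, with $\zeta$ complex and $|\zeta|\le t/4mt'$. Writing $s=|{\rm Im}\,\alpha|/m$, the last term in Eq. (22) becomes at most

$$2t\sinh s+2|\zeta|t'e^s\le2t\sinh\Big(s+\frac1{2m}\Big).$$

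If $m\theta_0\ge1$, the logarithm in Eq. (21) is then harmonic in $\zeta$, with modulus at most $2\nu\ln\coth(m\theta-\frac12)\le8\nu\ln\coth m\theta$. The gradient of a harmonic function at the center of a disk is at most twice its maximum modulus divided by the radius. The derivative of $v_{m+1}$ is therefore at most $160\,m(t'/t)J_m$. Summing over the segments that contain the ion bounds the error in its force by

$$160\,\frac{t'}{t}\sum_{n\ge m}n(n+1)J_n , \tag{30}$$

which has the same exponent as the energy error.

To show that these rates are optimal, consider a straight uniform chain of spacing $r_0$, with levels at the Fermi energy and widths $\Gamma$. For one orbital with hopping $t$, the quantity $d_n=|\det K|$ for $n$ ions obeys $d_n=(y+\Gamma)d_{n-1}+t^2d_{n-2}$, with $d_0=1$ and $d_1=y+\Gamma$. The solution is $t^n\cosh[(n+1)\theta]/\cosh\theta$ for even $n$ and $t^n\sinh[(n+1)\theta]/\cosh\theta$ for odd $n$. Hence

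$$\frac{d_{m+1}d_{m-1}}{d_m^2}=\begin{cases}1-\cosh^2\theta/\cosh^2[(m+1)\theta],&m\text{ even},\\[2pt] 1+\cosh^2\theta/\sinh^2[(m+1)\theta],&m\text{ odd}.\end{cases}$$

Since $\cosh\theta\ge1$, Eq. (5) gives

$$(-1)^m\,v_{m+1}\ge J_{m+1}. \tag{31}$$

With five identical channels, $|v_{m+1}|$ lies between $5J_{m+1}$ and $5J_m$. Equation (28) is thus sharp up to a shift of one ion. With unequal $dd\sigma$, $dd\pi$ and $dd\delta$ integrals, the channels of a straight chain decouple and contribute with the same sign, so Eq. (31) holds with the largest of them. At $\Gamma=0$ this is the familiar inverse-distance interaction across a one-dimensional metal [20].

Now take any potential of range $R\ge r_0$, and let $m=\lfloor R/r_0\rfloor+1$. None of its terms contains both ends of a segment of $m+1$ ions, so it assigns zero to the combination (2). The four sets in that combination contain $4m$ ions in total. *On at least one of them, the potential has an error per ion of at least*

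$$\frac{J_{m+1}}{4m},\qquad\text{which exceeds}\quad\frac{\pi t}{4m(m+1)}\quad\text{at }\Gamma=0 . \tag{32}$$

For $\Gamma>0$ this has the same exponent as Eq. (29) with $k=1$. For $\Gamma=0$, Eq. (29) with $k=m$ is asymptotically within a factor of 16 per channel of the best possible error at equal range.

The chain with $\Gamma=0$ is also a case of the electron-gas model, with hybridization and charging energies set to zero. A block of $m^2$ uncoupled parallel chains at fixed spacing obeys the same lower bound, with $A$ and $B$ taken as its end faces. It has $\mathcal V=O(N)$ when $R=2\sqrt3L$. The power $L^{-2}$ in Eq. (25) therefore cannot be improved by any finite-range potential.

Simpler schemes do worse on the same chains, as summarized in Table I.

A fixed pair potential of any range assigns $v_3=0$ to a trimer. The subsets of a trimer contain 12 ions in total, so the error on one of them is at least $J_3/12$ per ion.

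Abrupt truncations of the series after $m$ and after $m+1$ ions differ by $v_{m+1}$ per ion in a long uniform chain. One of the two therefore errs by at least $J_{m+1}/2$.

A linear moment expansion ${\rm Tr}\,p(H)$ assigns the energy $p(x)+p(-x)$ to a dimer with hopping $x\in[0,t]$, whose true energy at $\Gamma=0$ is $-2x$. By Bernstein's theorem [21], the best uniform approximation to $|x|$ on $[-t,t]$ by polynomials of degree $n$ has an error of exact order $t/n$. The range of such an expansion is proportional to $n$.

**Table I.** Worst-case error per ion at zero temperature, without a gap or level broadening, as a function of range $R$.

| Scheme | Error |
|---|---|
| Fixed pair potential, including those of Refs. [3,6] | does not tend to zero |
| Abruptly truncated multi-ion series | no better than $1/R$ |
| Linear moment expansion | no better than $1/R$ |
| Folded potentials, Eq. (7) | $O(1/R^2)$ |
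| Any potential of range $R$ | no better than $1/R^2$ |

## V. Discussion

The uniform chain shows how the fitted power law relates to the complete correction. Subtracting the dimer energy from the energy per bond of the infinite chain gives, for each channel,

$$U=\frac2\pi\int_0^\infty dy\,\ln\left(1+\frac{e^{-4\theta}}{1-e^{-2\theta}}\right). \tag{33}$$

For $t\ll\Gamma$ this becomes $2t^4/3\pi\Gamma^3$. With canonical hopping $t\propto r^{-5}$, that is the $r^{-20}$ repulsion which motivated the form used in Ref. [3]. For $t\gg\Gamma$ it becomes $(2-4/\pi)t\propto r^{-5}$. An isolated dimer at the same bond length needs no correction at all. A single power law can thus describe only one environment over a limited interval of distances, whereas Eq. (7) covers all of these cases.

The folded potentials retain order-$N$ scaling. Equations (25) and (26) hold for each grid separately, and one grid requires eight cluster energies per cell. Moving an ion changes at most 54 of them. Averaging over grids restores translational and rotational invariance of the weights.

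The results have several limits. They bound the error of folding within the models of Sec. II. They do not bound the difference between those models and fully self-consistent DFT, for which only the conditional statement (26) applies. The constants in Eq. (25) establish the rate but are too large for numerical use, unlike those for chains. In three dimensions the improvement concerns range and not body order, since a box holds $O(L^3)$ ions. The force bound is proved only for chains with $\Gamma>0$. Finally, we have not evaluated Eq. (7) with first-principles matrix elements for Al-Co-Ni, and we make no claim that it outperforms fitted potentials on the structures to which they were fitted.
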